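\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Singularities of number walls and the Pagoda conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zeros of number walls, the solutions of the bilinear discrete Toda equation formed by the Toeplitz determinants of a sequence.
First we describe the size of the blocks of zeros in terms of linear recurrences.
Next we introduce an interlacing operation on sequences, under which this size obeys an exact $(\max,+)$-equation.
From this we prove the Pagoda conjecture: modulo every prime $p \equiv 3 \pmod 4$, all zeros in the number wall of the Pagoda sequence are isolated.
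We also prove the conjecture of Garrett and Robertson that the higher level paperfolding sequences are counterexamples to the $t$-adic Littlewood conjecture, obtaining the predicted constant as a lower bound.
Finally we show that the Pagoda sequence has arbitrarily large blocks of zeros modulo every prime for which the multiplicative order of $2$ is divisible by $4$.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

Number walls are a tool for detecting the linear recurrences satisfied by portions of a sequence \cite{lunnon1}.
The number wall of a sequence $a = (a_n)_{n \in \mathbb{Z}}$ over a field is the array
\[
	S_{m,n} = \det (a_{n-i+j})_{0 \le i, j \le m} \qquad (m \ge 0, \ n \in \mathbb{Z}).
\]
With $S_{-1,n} = 1$, it solves the bilinear discrete Toda equation
\[
	S_{m+1,n} S_{m-1,n} = S^2_{m,n} - S_{m,n+1} S_{m,n-1}.
\]
Its zeros are the singularities of this evolution.
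They occur in square blocks bordered by nonzero entries, which are called {\em windows} \cite{lunnon1}.

\begin{definition}[deficiency \cite{anl}]
The deficiency $\delta(a)$ is one plus the supremum of the lengths of the runs of zeros along the diagonals $S_{m,n}, S_{m+1,n+1}, \ldots$.
In other words, $\delta(a) - 1$ is the supremum of the side lengths of the windows.
\end{definition}

Thus $\delta(a) \le 2$ means that every zero is isolated.
Over a finite field it is hard to find any sequence of finite deficiency.
For such a sequence the series $\Theta_a = \sum_{n \ge 1} a_n t^{-n}$ violates the $t$-adic Littlewood conjecture of de Mathan and Teuli\'{e} \cite{dmt}, according to which
\[
	C(\Theta) = \inf_{Q \ne 0} |Q| \, |Q|_t \, |\langle Q \Theta \rangle|
\]
vanishes for every Laurent series $\Theta$ in $t^{-1}$.
Here $Q$ runs over polynomials, $|\cdot| = 2^{\deg}$, $|Q|_t = 2^{-\operatorname{ord}_t Q}$, and $\langle \cdot \rangle$ retains the negative powers of $t$.

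\begin{example}\label{exa:f3}
Every sequence over $\mathbb{F}_3$ has deficiency at least $2$.
Indeed, if the rows $m = 0, 1$ have no zeros, then $a_n = \pm 1$ and $a_{n+1} = -a_{n-1}$, so that the row $m = 2$ vanishes.
\end{example}

\begin{example}[paperfolding sequences]\label{exa:fold}
Let $s \ge 1$.
The paperfolding sequence of level $s$ \cite{gr} is given by $\Pi^{(s)}_0 = 0$ and
\[
	\Pi^{(s)}_{2^j(2n+1)} = (n \bmod 2^s) \in \{ 0, \ldots, 2^s - 1 \} \qquad (j \ge 0, \ n \in \mathbb{Z}).
\]
We write $f = \Pi^{(1)}$ for the classical paperfolding sequence:
\[
	(f_1, f_2, \ldots, f_{10}) = (0, 0, 1, 0, 0, 1, 1, 0, 0, 0).
\]
The {\em Pagoda sequence} is $\pi_n = f_{n+1} - f_{n-1}$.
\end{example}

By computer-assisted tiling arguments, Lunnon \cite{lunnon2} and Adiceam, Nesharim and Lunnon \cite{anl} showed that $\delta(\pi) = 2$ and $\delta(f) = 4$ over $\mathbb{F}_3$.
Their work and that of Garrett and Robertson \cite{gr} led to the following conjectures, in which $v_2$ is the $2$-adic valuation.
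\begin{itemize}
\item[(A)]
(Pagoda conjecture.)
If $p \equiv 3 \pmod 4$, then $\pi$ has finite deficiency over $\mathbb{F}_p$ \cite{lunnon2}, and this deficiency equals $2$ \cite{anl}.
\item[(B)]
For the other primes, $f$ and $\pi$ have infinite deficiency \cite{anl}.
\item[(C)]
If $p$ is odd and $s = v_2(p-1)$, then $\Pi^{(s)}$ has finite deficiency over $\mathbb{F}_p$ \cite[Conjecture~1.8]{gr}.
The predicted value, after a correction of the exponent in \cite{ab}, is $2^{s+1}$.
\end{itemize}

Garrett and Robertson verified (C) by computer for $p = 5, 7, 11$.
Adiceam and Badziahin \cite{ab} proved that the $\pm 1$ version of $f$ has deficiency $4$ whenever $p \equiv 3 \pmod 4$, by writing certain determinants as sums of two squares.
This yields $\delta(\pi) \le 6$.
Lai and Sprang \cite{ls} then disproved the $t$-adic Littlewood conjecture in every odd characteristic, using a sequence of deficiency at most $2^{s+1}$ which for $s \ge 2$ is not the one in (C).
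Uncountable families of similar sequences are given in \cite{bpz}.

Our first aim is to prove (A).
Our second aim is to prove the finiteness in (C) for all $p$, with the bound $2^{s+1}$.
We also prove (B) for five sixths of the primes concerned.
The central step, in which a polynomial is split into its even and odd parts and a non-square forces a descent, is due to Lai and Sprang.
We apply it to an arbitrary sequence whose odd terms satisfy a linear recurrence.
It then gives an exact formula, which we use for a suitable difference of $\Pi^{(s)}$ rather than for $\Pi^{(s)}$ itself.

In \textsection\ref{sec:rel}, we express the deficiency in terms of linear recurrences.
In \textsection\ref{sec:dil} and \textsection\ref{sec:int}, we examine how it changes under multiplication by a polynomial, dilation and interlacing (Proposition~\ref{prop:int}).
In \textsection\ref{sec:main}, we treat (A) and (C) (Theorems~\ref{thm:pagoda} and~\ref{thm:gr}), and we give an analogue of the Pagoda sequence in every odd characteristic.
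In \textsection\ref{sec:zeros}, we discuss the positions of the zeros and conjecture (B) (Theorem~\ref{thm:unb}).

All sequences are indexed by $\mathbb{Z}$ and take values in a field $k$, which is arbitrary unless specified.
The conjectures above concern positive indices only.
Our upper bounds hold on all of $\mathbb{Z}$, while our lower bounds use only positive indices.


\section{Relations and deficiency}\label{sec:rel}

We let $t$ act on sequences as the shift.
Thus, for $Q = \sum_i q_i t^i \in k[t]$,
\[
	(Qa)_n = \sum_i q_i a_{n+i}.
\]

\begin{definition}[relation]
Let $x, y \in \mathbb{Z}$.
A nonzero polynomial $Q$ of degree $d$ is a relation for $a$ on $(x, y)$ if
\[
	(Qa)_n = 0 \qquad (x < n < y - d).
\]
The excess of this relation is $e = y - x - 2d$.
\end{definition}

In words, the terms strictly between $a_x$ and $a_y$ satisfy the recurrence $Q$.
The condition is allowed to be empty, in which case $e \le 1$.

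\begin{example}\label{exa:zero}
If $a_n = 0$, then $Q = 1$ is a relation on $(n-1, n+1)$ of excess $2$.
More generally, $S_{m,n} = 0$ if and only if some nonzero $Q$ of degree $d \le m$ satisfies $(Qa)_h = 0$ for $n - m \le h \le n$.
Such a $Q$ is a relation on $(n-m-1, n+d+1)$ of excess $m - d + 2$.
\end{example}

\begin{proposition}[Adiceam--Nesharim--Lunnon]\label{prop:anl}
The deficiency $\delta(a)$ is the supremum of the excesses of the relations for $a$.
If $\delta_+(a)$ denotes the supremum over the relations with $x \ge 0$, then $C(\Theta_a) = 2^{-\delta_+(a)}$.
\end{proposition}
\begin{proof}
For $x \ge 0$ and $v \ge 1$, the coefficient of $t^{-v}$ in $t^x Q \Theta_a$ is $(Qa)_{x+v}$.
Hence $Q$ is a relation on $(x, y)$ if and only if $|Q| \, |\langle t^x Q \Theta_a \rangle| \le 2^{-e}$.
The infimum of the left-hand side over all $Q \ne 0$ and $x \ge 0$ is $C(\Theta_a)$, which gives the second statement.
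By \cite[Theorem~2.2]{anl}, the same infimum equals $2^{-\delta}$, where $\delta$ is the deficiency of the part of the wall that involves only $a_1, a_2, \ldots$.
Applying this to all shifts of $a$, we obtain the first statement.
\end{proof}

Being defined by determinants, the deficiency is not changed by an extension of $k$.

We say that a monic polynomial $N$ is the {\em minimal polynomial} of a sequence $r$ if it generates the ideal $\{ D \in k[t] \, | \, Dr = 0 \}$.

\begin{lemma}\label{lem:min}
Let $N$ be monic of degree $l \ge 1$ and let $Nr = 0$.
If, for some $E \in k[t]$, the sequence $Er$ has $l - 1$ consecutive zeros followed by a nonzero term, then $N$ is the minimal polynomial of $r$.
\end{lemma}
\begin{proof}
Let $(Er)_n$ be this nonzero term and let $D \ne 0$ have degree $d < l$.
Then $(DEr)_{n-d}$ is the product of $(Er)_n$ and the leading coefficient of $D$.
Therefore $Dr \ne 0$.
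\end{proof}


\section{Multipliers and dilations}\label{sec:dil}

We begin with two operations whose effect on relations does not depend on the field.

\begin{lemma}\label{lem:mult}
Let $M \in k[t]$ be nonzero of degree $\mu$.
\begin{itemize}
\item[(1)]
A relation for $a$ on $(x, y)$ is a relation for $Ma$ on $(x, y - \mu)$.
\item[(2)]
$Q$ is a relation for $Ma$ on $(x, y)$ if and only if $MQ$ is a relation for $a$ on $(x, y + \mu)$.
If the former has excess $e$, the latter has excess $e - \mu$.
\end{itemize}
In particular, $\delta(a) \le \delta(Ma) + \mu$ and $\delta(Ma) \le \delta(a) + \mu$.
\end{lemma}
\begin{proof}
Let $d = \deg Q$.
If $(Qa)_n = 0$ for $x < n < y - d$, then $(MQa)_n = 0$ for $x < n < y - d - \mu$, which is (1).
Both conditions in (2) say that $(MQa)_n = 0$ for $x < n < y - d$.
\end{proof}

\begin{definition}[dilation]
The dilation of $a$ is the sequence $\tilde{a}$ with $\tilde{a}_{2n} = a_n$ and $\tilde{a}_{2n+1} = 0$.
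\end{definition}

From now on, for any $Q \in k[t]$ we write
\[
	Q(t) = Q_0(t^2) + t Q_1(t^2).
\]

\begin{proposition}\label{prop:dil}
\begin{itemize}
\item[(1)]
If $Q$ is a relation for $a$ on $(x, y)$ of excess $e$, then $Q(t^2)$ is a relation for $\tilde{a}$ on $(2x, 2y)$ of excess $2e$.
\item[(2)]
Let $Q$ be a relation for $\tilde{a}$ on $(x, y)$ of excess $e$ and degree $d = 2d' + \varepsilon$, where $\varepsilon \in \{ 0, 1 \}$.
Then $Q_{\varepsilon}$ has degree $d'$ and is a relation for $a$ on
\[
	(x', y') = \bigl( \lfloor (x + \varepsilon)/2 \rfloor, \lceil y/2 \rceil \bigr)
\]
of excess at least $(e + \varepsilon)/2$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) holds because $Q(t^2)\tilde{a}$ is the dilation of $Qa$.

(2)
The leading coefficient of $Q$ is that of $Q_{\varepsilon}$, so $\deg Q_{\varepsilon} = d'$.
Since the odd terms of $\tilde{a}$ vanish, we have $(Q\tilde{a})_{2n - \varepsilon} = (Q_{\varepsilon}a)_n$.
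This is zero when $x < 2n - \varepsilon < y - d$, that is, when $x' < n < y' - d'$.
The excess is
\[
	y' - x' - 2d' \ge \frac{y - x - \varepsilon}{2} - (d - \varepsilon) = \frac{e + \varepsilon}{2}. \qedhere
\]
\end{proof}


\section{Interlacings}\label{sec:int}

A dilation doubles the deficiency.
In this section we compensate for the doubling by placing a linearly recurrent sequence in the odd positions.
We call $(b_{2n})_n$ and $(b_{2n+1})_n$ the even and odd parts of $b$.

\begin{definition}[interlacing]
Let $N \in k[t]$ be monic and nonconstant.
A sequence $b$ is an $N$-interlacing of $a$ if
\begin{itemize}
\item
the odd part of $b$ has minimal polynomial $N$, and
\item
the even part $c$ of $b$ satisfies $Nc = a$.
\end{itemize}
\end{definition}

These conditions imply
\begin{equation}\label{eq:int}
	N(t^2) b = \tilde{a}.
\end{equation}

\begin{example}[Pagoda sequence]\label{exa:self}
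Let $a = (t^2 - 1)f$, so that $a_n = \pi_{n+1}$.
The odd part of $a$ is $f_{2n+3} - f_{2n+1} = (-1)^n$ and its even part is $(t-1)f$.
Hence, over any field, $a$ is a $(t+1)$-interlacing of itself.
\end{example}

\begin{definition}
A monic nonconstant polynomial $N$ is inert if it is squarefree and, for each irreducible factor $P$ of $N$, the class of $t$ is not a square in $k[t]/(P)$.
\end{definition}

For instance, $t - \nu$ is inert exactly when $\nu$ is not a square in $k$.
An inert polynomial satisfies $N(0) \ne 0$.
The next lemma is our form of the argument in \cite[\textsection 3]{ls}.

\begin{lemma}\label{lem:norm}
Let $N$ be inert of degree $l$, and suppose that it is the minimal polynomial of the odd part $r$ of $b$.
Let $Q$ be a relation for $b$ on $(x, y)$ of excess $e$.
If at least $l$ odd integers lie strictly between $x$ and $x + e$, then $N(t^2)$ divides $Q$.
This is always the case when $e > 2l$.
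\end{lemma}
\begin{proof}
Let $d = \deg Q$ and $D = Q^2_0 - tQ^2_1$, so that $D(t^2) = Q(-t)Q(t)$.
Since $(Qb)_h = 0$ for $x < h < y - d$, we have
\[
	(D(t^2)b)_h = 0 \qquad (x < h < y - 2d = x + e).
\]
For $h = 2n + 1$ the left-hand side is $(Dr)_n$.
Thus $Dr$ has $l$ consecutive zeros.
It is also annihilated by $N$, which has degree $l$ and a nonzero constant term.
Hence $Dr = 0$, and $N$ divides $D$.

Let $P$ be an irreducible factor of $N$.
In the field $k[t]/(P)$ we have $Q^2_0 = tQ^2_1$, and $t$ is not a square.
Therefore $P$ divides both $Q_0$ and $Q_1$.
As $N$ is squarefree, it divides $Q_0$ and $Q_1$, and so $N(t^2)$ divides $Q$.

Finally, if $e > 2l$, then at least $2l$ consecutive integers lie strictly between $x$ and $x + e$.
\end{proof}

\begin{proposition}\label{prop:int}
Let $b$ be an $N$-interlacing of $a$ and let $l = \deg N$.
\begin{itemize}
\item[(1)]
If $Q$ is a relation for $a$ on $(x, y)$ of excess $e$, then $N(t^2)Q(t^2)$ is a relation for $b$ on $(2x, 2y + 2l)$ of excess $2e - 2l$.
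\item[(2)]
If $N$ is inert and $b$ has a relation of degree $d$ and excess $e > 2l$, then $a$ has a relation of degree at most $d/2 - l$ and excess at least $e/2 + l$.
\end{itemize}
In particular, for inert $N$,
\begin{equation}\label{eq:max}
	\max(\delta(b) - 2l, 0) = 2 \max(\delta(a) - 2l, 0).
\end{equation}
\end{proposition}
\begin{proof}
(1) follows from Proposition~\ref{prop:dil} (1), equation (\ref{eq:int}) and Lemma~\ref{lem:mult} (2).

(2)
By Lemma~\ref{lem:norm}, the relation has the form $N(t^2)Q'$.
By (\ref{eq:int}) and Lemma~\ref{lem:mult} (2), $Q'$ is a relation for $\tilde{a}$ of degree $d - 2l$ and excess $e + 2l$.
It remains to apply Proposition~\ref{prop:dil} (2).

Statement (1) gives $\delta(b) - 2l \ge 2(\delta(a) - 2l)$, and (2) gives the opposite inequality when $\delta(b) > 2l$.
This proves (\ref{eq:max}).
\end{proof}

For a sequence that is an interlacing of itself, equation (\ref{eq:max}) leaves two possibilities: the deficiency is at most $2l$, or it is infinite.
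The decrease of the degree rules out the second one.

\begin{corollary}\label{cor:chain}
Let $N$ be inert of degree $l$, and let $a^{(0)}, a^{(1)}, \ldots$ be sequences such that each $a^{(j)}$ is an $N$-interlacing of $a^{(j+1)}$.
Then $\delta(a^{(0)}) \le 2l$.
\end{corollary}
\begin{proof}
Assume that $a^{(0)}$ has a relation of excess greater than $2l$.
Since $e > 2l$ implies $e/2 + l > 2l$, Proposition~\ref{prop:int} (2) can be applied indefinitely.
The degrees of the resulting relations form a strictly decreasing sequence of nonnegative integers, which is impossible.
\end{proof}


\section{The deficiency of paperfolding sequences}\label{sec:main}

We can now state our results on conjectures (A) and (C).

\begin{theorem}\label{thm:pagoda}
Over any field in which $-1$ is not a square, in particular over $\mathbb{F}_p$ for every prime $p \equiv 3 \pmod 4$, the Pagoda sequence has deficiency $2$.
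Every zero of its number wall is isolated, and $C(\Theta_{\pi}) = 2^{-2}$.
\end{theorem}

\begin{theorem}\label{thm:gr}
Let $p$ be an odd prime and $s = v_2(p-1)$.
Over any field of characteristic $p$, we have
\[
	\delta(\Pi^{(s)}) \le 2^{s+1}.
\]
Hence $\Theta = \sum_{n \ge 1} \Pi^{(s)}_n t^{-n}$ is a counterexample to the $t$-adic Littlewood conjecture, with $C(\Theta) \ge 2^{-2^{s+1}}$.
\end{theorem}

Both are consequences of a statement in which the periodic pattern may change from one scale to the next.

\begin{proposition}\label{prop:fold}
Suppose that $t^l + 1$ is inert.
Let $w^{(0)}, w^{(1)}, \ldots$ be sequences of period $2l$ such that each $(t^l - 1)w^{(j)}$ has minimal polynomial $t^l + 1$.
Let $u_0 \in k$ be arbitrary and
\[
	u_{2^j(2n+1)} = w^{(j)}_n \qquad (j \ge 0, \ n \in \mathbb{Z}).
\]
Then $\delta((t^{2l} - 1)u) \le 2l$ and $\delta(u) \le 4l$.
\end{proposition}
\begin{proof}
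Let $u^{(j)}_n = u_{2^j n}$ and $a^{(j)} = (t^{2l} - 1)u^{(j)}$.
The even and odd parts of $u^{(j)}$ are $u^{(j+1)}$ and $w^{(j)}$.
Those of $a^{(j)}$ are therefore $(t^l - 1)u^{(j+1)}$ and $(t^l - 1)w^{(j)}$.
Since
\[
	(t^l + 1)(t^l - 1)u^{(j+1)} = a^{(j+1)},
\]
the sequence $a^{(j)}$ is a $(t^l + 1)$-interlacing of $a^{(j+1)}$.
The first bound follows from Corollary~\ref{cor:chain}, and the second then follows from Lemma~\ref{lem:mult}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pagoda}]
The polynomial $t + 1$ is inert.
We apply Proposition~\ref{prop:fold} with $l = 1$ and $w^{(j)}_n = (n \bmod 2)$, for which $((t-1)w^{(j)})_n = (-1)^n$.
Since $\pi$ is a shift of $(t^2 - 1)f$, we obtain $\delta(\pi) \le 2$.
On the other hand, $\pi_3 = 0$ gives $\delta_+(\pi) \ge 2$.
The value of $C(\Theta_{\pi})$ follows from Proposition~\ref{prop:anl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gr}]
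We may assume $k = \mathbb{F}_p$.
Let $l = 2^{s-1}$.
The roots of $t^l + 1$ are the primitive $2^s$-th roots of unity.
They are distinct and lie in $\mathbb{F}_p$.
None of them is a square, because $2^{s+1}$ does not divide $p - 1$.
Thus $t^l + 1$ is inert.

Let $w_n = (n \bmod 2l)$ and $r = (t^l - 1)w$.
Then $(t^l + 1)r = 0$ and
\[
	r_0 = \cdots = r_{l-1} = l, \qquad r_l = -l.
\]
Hence $(t-1)r$ has $l - 1$ consecutive zeros followed by $-2l \ne 0$.
By Lemma~\ref{lem:min}, the minimal polynomial of $r$ is $t^l + 1$.
Proposition~\ref{prop:fold} with $w^{(j)} = w$ now gives $\delta(\Pi^{(s)}) \le 4l = 2^{s+1}$, and Proposition~\ref{prop:anl} gives the bound on $C(\Theta)$.
\end{proof}

We do not prove that equality holds in Theorem~\ref{thm:gr} for every $p$.
The bound in Proposition~\ref{prop:fold}, however, cannot be improved.

\begin{example}
For all $j$, let $w^{(j)}_n = 1$ if $n \equiv -1 \pmod{2l}$, and $w^{(j)}_n = 0$ otherwise.
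The condition on the minimal polynomial holds by Lemma~\ref{lem:min}.
For $n \ge 1$, the term $u_n$ is nonzero only if $n / 2^{v_2(n)} \equiv -1 \pmod{4l}$.
This does not happen for $8l - 1 < n < 12l - 1$.
Thus $Q = 1$ is a relation of excess $4l$, and $\delta(u) = 4l$ whenever $t^l + 1$ is inert.
\end{example}

The bound $2^{s+1}$, like the one in \cite{ls}, is unbounded as $p$ varies.
By using a single non-square instead of all the roots of $t^l + 1$, we obtain a sequence that behaves in every odd characteristic as $\pi$ does modulo $3$.

\begin{corollary}\label{cor:odd}
Let $p$ be an odd prime and $\nu \in \mathbb{F}_p$ a non-square.
Define $b$ by
\[
	b_0 = 0, \qquad b_{2n+1} = \nu^n, \qquad b_{2n+2} = \nu b_{2n} + b_n \qquad (n \in \mathbb{Z}).
\]
Over any field of characteristic $p$, we have $\delta(b) = 2$ and $C(\Theta_b) = 2^{-2}$.
\end{corollary}
\begin{proof}
The last equation determines $b_2, b_4, \ldots$ successively for $n = 0, 1, \ldots$, and $b_{-2}, b_{-4}, \ldots$ for $n = -1, -2, \ldots$.
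By construction, $b$ is a $(t - \nu)$-interlacing of itself, so $\delta(b) \le 2$ by Corollary~\ref{cor:chain}.
Since $b_2 = 0$, we have $\delta_+(b) \ge 2$.
\end{proof}

By Example~\ref{exa:f3}, no smaller deficiency can be achieved over all prime fields of odd order.


\section{Structure of zeros and unbounded windows}\label{sec:zeros}

In this section $S_{m,n}$ is the number wall of $\pi$, and $a = (t^2 - 1)f$ is the shifted Pagoda sequence of Example~\ref{exa:self}.
We first show that the set of isolated zeros is self-similar.
For $k = \mathbb{F}_3$, a finer restriction on their positions is stated in \cite{lunnon2}.

\begin{proposition}\label{prop:pos}
Suppose that $-1$ is not a square in $k$, and let $m \ge 0$.
\begin{itemize}
\item[(1)]
If $m$ and $n$ are odd, then $S_{m,n} \ne 0$.
\item[(2)]
$S_{2m+2,2n} = 0$ if and only if $S_{m,n} = 0$.
\end{itemize}
In particular, $S_{m,n} \ne 0$ whenever $v_2(m+2) = v_2(n)$.
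\end{proposition}
\begin{proof}
By Theorem~\ref{thm:pagoda} and Example~\ref{exa:zero}, we have $S_{m,n} = 0$ if and only if $a$ has a relation of degree $m$ on
\[
	(x, y) = (n - m - 2, n + m).
\]
Its excess is $2$.
The ``if'' part of (2) is then Proposition~\ref{prop:int} (1).

Now let $Q$ be such a relation and assume $m \equiv n \pmod 2$.
Since $x + 1$ is odd, Lemma~\ref{lem:norm} gives $Q = (t^2 + 1)Q'$, so that $m \ge 2$.
The polynomial $Q'$ is a relation for $\tilde{a}$ on $(x, y - 2)$ of degree $m - 2$ and excess $4$.
If $m$ were odd, Proposition~\ref{prop:dil} (2) would produce a relation for $a$ of excess at least $5/2$, contradicting Theorem~\ref{thm:pagoda}.
This proves (1).
If $m$ is even, the same proposition produces a relation of degree $m/2 - 1$ on $(x/2, y/2 - 1)$.
Hence $S_{m/2-1,n/2} = 0$, which completes (2).

The last statement follows by induction on $v_2(n)$, since $S_{0,n} = \pi_n = \pm 1$ for even $n$.
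\end{proof}

When $-1$ is a square, Lemma~\ref{lem:norm} is no longer available, but Proposition~\ref{prop:int} (1) still holds.
A single window of side at least $2$ is therefore amplified without limit.

\begin{theorem}\label{thm:unb}
Let $p = 2$, or let $p$ be an odd prime such that the order of $2$ in $\mathbb{F}^{\times}_p$ is divisible by $4$.
Then, over $\mathbb{F}_p$,
\[
	\delta_+(\pi) = \delta_+(f) = \infty.
\]
In particular, this holds for every $p \equiv 5 \pmod 8$.
\end{theorem}
\begin{proof}
It is enough to find one relation for $a$ with $x \ge 0$ and excess $4$.
Indeed, applying Proposition~\ref{prop:int} (1) $i$ times then gives a relation with $x \ge 0$ and excess $2 + 2^{i+1}$.
These relations pass to $\pi$ by a shift, and to $f$ by Lemma~\ref{lem:mult} (2).

We have $(a_3, \ldots, a_7) = (-1, 1, 1, -1, -1)$.
Thus, for $p = 2$, the polynomial $t + 1$ is a relation on $(2, 8)$ of excess $4$.

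Let $p$ be odd.
The order of $4$ is even, so $4^j = -1$ in $\mathbb{F}_p$ for some $j \ge 1$.
Let $L = 2^{j+1}$ and $\zeta = -2/L \in \mathbb{F}_p$, so that $\zeta^2 = -1$.
Define
\[
	g_n = \begin{cases}
		f_n & (L \nmid n), \\
		0 & (L \mid n).
	\end{cases}
\]
This sequence has period $2L$.
Since $f_8 = f_9 = f_{10} = 0$, we have $g_n = f_n$ for $7L < n < 11L$.

For $0 \le h < 2L$, we have $g_h = 1$ exactly when $h \equiv 3 \cdot 2^i \pmod{2^{i+2}}$ for some $0 \le i \le j$, and there are $L / 2^{i+1}$ such $h$ for each $i$.
The corresponding value of $\zeta^h$ is $-\zeta$ for $i = 0$, is $-1$ for $i = 1$, and is $1$ for $i \ge 2$.
Therefore
\[
	\sum^{2L-1}_{h=0} g_h \zeta^h = -\frac{L}{2}\zeta - \frac{L}{4} + \left( \frac{L}{4} - 1 \right) = 0.
\]
Let $R = (t^{2L} - 1)/(t - \zeta^{-1}) = \sum^{2L-1}_{h=0} \zeta^{h+1} t^h$.
By periodicity,
\[
	(Rg)_n = \zeta^{1-n} \sum^{2L-1}_{h=0} g_h \zeta^h = 0
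\]
for all $n$.
Hence $R$ is a relation for $f$ on $(7L, 11L)$.
Since $\zeta \ne \pm 1$, we can write $R = (t^2 - 1)Q$ with $\deg Q = 2L - 3$.
By Lemma~\ref{lem:mult} (2), $Q$ is a relation for $a$ on $(7L, 11L - 2)$, and its excess is
\[
	(4L - 2) - 2(2L - 3) = 4.
\]

Finally, if $p \equiv 5 \pmod 8$, then $2$ is a non-square modulo $p$.
Its order thus has the same $2$-adic valuation as $p - 1$ and is divisible by $4$.
\end{proof}

The primes in Theorem~\ref{thm:unb} have density $5/12$ \cite{moree}, whereas those in conjecture (B) have density $1/2$.


\section{Conclusion}

We have shown that the deficiency of an interlacing by an inert polynomial is governed by the $(\max,+)$-equation (\ref{eq:max}), and that an infinite chain of such interlacings has bounded windows.
With a polynomial of degree one, this proved the Pagoda conjecture for all primes $p \equiv 3 \pmod 4$ and gave a sequence with only isolated zeros in every odd characteristic.
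With $t^{2^{s-1}} + 1$, it proved that the sequences of Garrett and Robertson are counterexamples to the $t$-adic Littlewood conjecture.
Run in the opposite direction, the same operation produced unbounded windows for the Pagoda sequence modulo five sixths of the primes $p \equiv 1 \pmod 4$.

Three questions are not settled here.
The first is whether the bound $2^{s+1}$ in Theorem~\ref{thm:gr} is attained for every $p$.
The second is conjecture (B) for the primes $p \equiv 1 \pmod 8$ for which the order of $2$ is not divisible by $4$.
For any given one of these, a single window of side at least $2$ in the wall of $\pi$ would suffice.
The third is the $t$-adic Littlewood conjecture over finite fields of characteristic $2$.
Every element of such a field is a square, so there are no inert polynomials and our argument does not apply.


\end{document}
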